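\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Level lines with a free boundary arc]
{Connection probabilities of the Gaussian free field with a free boundary arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{abstract}
We study the Gaussian free field in a simply connected domain with the free
boundary condition on one arc and piecewise constant Dirichlet data on the other,
all jumps being multiples of the height gap.
Each level line issued from a jump either ends at another jump or reaches the free arc.
We determine the law of the resulting link pattern for any number of jumps and any
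choice of their signs.
Every probability is an explicit rational function, whose coefficients are signed
counts of tilings by ballot strips.
We deduce product formulas for crossing events and the law of the number of crossings.
The same tilings give the connection probabilities of the double-dimer model with
a free boundary on a finite planar graph.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{SS}, Schramm and Sheffield constructed the level line of the Gaussian free
field (GFF) and identified it with $\mathrm{SLE}_4$.
The theory for piecewise constant Dirichlet data was developed in~\cite{Dub,MS,WW}.
When the data have several jumps of the size of the height gap, the level lines form a
random pairing of the jump points.
In~\cite{KW1,KW2}, Kenyon and Wilson computed the law of the analogous pairing in the
double-dimer model and expressed it through cover-inclusive Dyck tilings.
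These tilings were found independently by Shigechi and Zinn-Justin~\cite{SZJ} in
Kazhdan--Lusztig theory.
In~\cite{PW}, Peltola and Wu proved the corresponding formula for the GFF with alternating
data, and Liu and Wu~\cite{LW} extended it to data given by any Dyck path.

The results above require the Dirichlet condition on the whole boundary.
For a field which is free on one arc and has a single jump on the other, Izyurov and
Kyt\"ol\"a~\cite{IK} coupled the field with dipolar $\mathrm{SLE}_4$; see also
\cite{HBB,Kang}.
Qian and Werner~\cite{QW} described the level lines of fields with free and mixed
boundary conditions.
On the lattice, dimers with a free boundary were studied in~\cite{BLQ,GJL}.
As far as we know, the connection probabilities of an arbitrary number of level lines in
the presence of a free arc have not been determined.

The present paper solves this problem.
Map the domain to the strip $0<\Im z<\pi$ so that the free arc becomes the upper side.
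Let $x_1\le\cdots\le x_N$ be the jump points, listed with multiplicity, and let
$\epsilon\in\{+,-\}^N$ be their signs.
We prove (Theorem~\ref{thm-main}) that a link pattern $\alpha$ allowed by $\epsilon$
has probability
\begin{equation*}
\frac{1}{D_\epsilon}\sum_{\beta\in\{+,-\}^N}K_{\alpha,\beta}D_\beta,
\qquad
D_\beta=\prod_{i<j,\ \beta_i=\beta_j}\tanh\frac{x_j-x_i}{4}.
\end{equation*}
Here $K_{\alpha,\beta}$ is a signed count of tilings by ballot strips of the region
between two lattice paths.
Shigechi~\cite{Shi1,Shi2} used such strips to invert matrices of Kazhdan--Lusztig
polynomials of type B, and Josuat-Verg\`es and Kim~\cite{JVK} studied the closely
related symmetric Dyck tilings.
Our inversion formula is a variant of these results.
As in~\cite{LW,PW}, the probabilistic part rests on the martingales $D_\beta/D_\epsilon$.
We avoid computing their terminal values on every event.
Instead we show by total positivity that the proposed probabilities are nonnegative and
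sum to one, so that a one-sided bound for each pattern is enough.

Section~\ref{Sec:tiling} introduces link patterns and ballot strips and proves the inversion
formula.
Section~\ref{Sec:pos} establishes positivity.
In Section~\ref{Sec:GFF}, we define the level lines and derive their Loewner evolution.
Section~\ref{Sec:main} contains the main theorem and its consequences, and
Section~\ref{Sec:dimer} treats the double-dimer model.
Two elementary lemmas on the Loewner flow are placed in Appendix~\ref{Sec:app}.

\section{Link patterns and ballot strips}
\label{Sec:tiling}

\subsection{Link patterns}
We identify the signs $\pm$ with $\pm1$, and view $\beta\in\{+,-\}^N$ as a path with heights
$h_\beta(k)=\beta_1+\cdots+\beta_k$, $0\le k\le N$.
We write $\alpha\le\beta$ if $h_\alpha(k)\le h_\beta(k)$ for all $k$.

A \emph{link pattern} of size $N$ is a set of disjoint noncrossing pairs in
$\{1,\ldots,N\}$, called \emph{arcs}, such that no unpaired point lies between the two ends
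of an arc.
We denote the set of link patterns by $\mathcal{L}_N$, and the pattern without arcs by
$\emptyset$.
Every other pattern has an arc of the form $\{j,j+1\}$.
We identify a pattern with the path which has $-$ at the right ends of the arcs and $+$
elsewhere.
Then $\{j,j+1\}$ is an arc of $\alpha$ if and only if $(\alpha_j,\alpha_{j+1})=(+,-)$.

\begin{defn}
A path $\beta$ is \emph{compatible} with $\alpha\in\mathcal{L}_N$, written
$\alpha\sim\beta$, if $\beta_i\ne\beta_j$ for every arc $\{i,j\}$ of $\alpha$.
\end{defn}
The two ends of an arc have opposite parities.
Hence the alternating path $\mathsf{a}=(+,-,+,\ldots)$ is compatible with every pattern.

\subsection{Ballot strips}
Let $\alpha\le\beta$ be two paths of length $N$.
The \emph{region} between them is the set of \emph{squares}
\begin{equation*}
\{(k,y)\in\mathbb{Z}^2:\ 1\le k\le N,\ h_\alpha(k)<y<h_\beta(k),\ k+y\text{ is odd}\}.
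\end{equation*}
We call $k$ the column and $y$ the height of the square $(k,y)$.
A \emph{ballot strip} is a set of squares $\{(k,y_k):a\le k\le b\}$ with
$|y_{k+1}-y_k|=1$ and $y_k\ge y_a$ for all $k$, such that $y_b=y_a$ or $b=N$.
A \emph{tiling} is a partition of the region into ballot strips which obeys the following rule.

\medskip
\noindent\textbf{Rule.}
The translate of each strip by $(0,-2)$ is either disjoint from the region or contained in
a single strip.

\begin{defn}
We set $K_{\alpha,\beta}=\sum_{\mathcal{T}}(-1)^{|\mathcal{T}|}$, where $\mathcal{T}$
runs over the tilings of the region between $\alpha$ and $\beta$, and $|\mathcal{T}|$ is the
number of strips.
In particular $K_{\alpha,\alpha}=1$.
We set $K_{\alpha,\beta}=0$ unless $\alpha\le\beta$.
\end{defn}

\begin{example}
For $\alpha={+}{-}{+}{-}$, the nonzero coefficients are
\begin{equation*}
\begin{array}{c|cccccc}
\beta&{+}{-}{+}{-}&{+}{+}{-}{-}&{+}{-}{+}{+}&{+}{+}{-}{+}&{+}{+}{+}{-}&{+}{+}{+}{+}\\ \hline
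K_{\alpha,\beta}&1&-1&-1&1&-2&2
\end{array}
\end{equation*}
For $\beta={+}{+}{+}{-}$ the region is $\{(2,1),(3,2),(4,1)\}$.
It is tiled either by three single squares or by one strip.
\end{example}

\subsection{Inversion formula}
Our rule at the last column differs from those of~\cite{Shi2}, so we give a complete proof.
The first recursion below extends the one for Dyck tilings in~\cite{KKP}.

\begin{lemma}
\label{lemma-rec}
Let $\alpha$ be a path of length $N$.
\begin{enumerate}
\item
Let $1\le j<N$ and let $\gamma$ be a path of length $N-2$.
Let $\beta$ and $\beta'$ be obtained from $\gamma$ by inserting $(+,-)$ and $(-,+)$,
respectively, at the positions $j,j+1$.
If $(\alpha_j,\alpha_{j+1})=(+,-)$, then
$K_{\alpha,\beta}+K_{\alpha,\beta'}=K_{\hat\alpha,\gamma}$, where $\hat\alpha$ is $\alpha$
with these two steps deleted. Otherwise $K_{\alpha,\beta}+K_{\alpha,\beta'}=0$.
\item
Let $\gamma$ be a path of length $N-1$, $\beta=(\gamma,+)$ and $\beta'=(\gamma,-)$.
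If $\alpha=(\hat\alpha,+)$, then $K_{\alpha,\beta}+K_{\alpha,\beta'}=K_{\hat\alpha,\gamma}$.
Otherwise $K_{\alpha,\beta}+K_{\alpha,\beta'}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we may assume $\alpha\le\beta$, since otherwise all terms vanish.

(1) Suppose that $h_\alpha(j)=h_\beta(j)$.
Then $(\alpha_j,\alpha_{j+1})=(+,-)$, the columns $j-1,j,j+1$ are empty and
$K_{\alpha,\beta'}=0$. Deleting the columns $j,j+1$ proves the claim.

Otherwise let $Q$ be the top square of the column $j$.
The tilings for $\beta$ in which $\{Q\}$ is a strip correspond, by removing $Q$, to the
tilings for $\beta'$. Their contributions cancel.
Consider a tiling in which $Q$ belongs to a longer strip.
All squares in the columns $j\pm1$ are lower than $Q$.
So $Q$ is not the first square of its strip, and since $j<N$ it is not the last one either.
Thus the strip has a peak at $Q$.
By the Rule, applied repeatedly, every square of the column $j$ is a peak of its strip.
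For the lowest square this forces $(\alpha_j,\alpha_{j+1})=(+,-)$.
In that case the columns $j-1,j,j+1$ have equally many squares, and these peaks cover all of
them.
Delete the columns $j,j+1$ and close the gap.
This gives a tiling for $(\hat\alpha,\gamma)$ with the same number of strips.
The inverse map replaces every square $(j-1,y)$ by the three squares
$(j-1,y),(j,y+1),(j+1,y)$.
Both maps preserve the Rule.

(2) If $h_\alpha(N)=h_\beta(N)$, then $\alpha_N=+$, the last two columns are empty and
$K_{\alpha,\beta'}=0$, so the claim is clear.
Otherwise let $Q$ be the top square of the column $N$.
The tilings in which $\{Q\}$ is a strip cancel against those for $\beta'$.
In any other tiling, the strip of $Q$ reaches $Q$ by an up step.
By the Rule the same holds for every square of the column $N$, which forces $\alpha_N=+$.
The last two columns then have equally many squares.
Deleting the column $N$ is a bijection onto the tilings for $(\hat\alpha,\gamma)$.
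Its inverse prolongs by an up step every strip which meets the column $N-1$.
\end{proof}

\begin{theorem}
\label{thm-inv}
For $\alpha,\sigma\in\mathcal{L}_N$ we have
$\sum_{\beta:\,\sigma\sim\beta}K_{\alpha,\beta}=\delta_{\alpha,\sigma}$.
Consequently, if $u_\beta=\sum_{\sigma:\,\sigma\sim\beta}z_\sigma$ for all paths $\beta$,
then $z_\alpha=\sum_\beta K_{\alpha,\beta}u_\beta$.
\end{theorem}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial.
If $\sigma$ has an arc $\{j,j+1\}$, we first sum over the two possible values of
$(\beta_j,\beta_{j+1})$ and apply Lemma~\ref{lemma-rec}(1).
If $\sigma=\emptyset$, we first sum over $\beta_N$ and apply Lemma~\ref{lemma-rec}(2).
\end{proof}

\section{Positivity}
\label{Sec:pos}

For real numbers $x_1,\ldots,x_N$ and $i<j$, we put
\begin{equation*}
w_i=e^{x_i/2},\qquad
\chi_{ij}=\chi_{ji}=\tanh\frac{x_j-x_i}{4}=\frac{w_j-w_i}{w_j+w_i}.
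\end{equation*}
For a path $\beta$ and a pattern $\alpha$ we define
\begin{equation*}
D_\beta(x)=\prod_{i<j,\ \beta_i=\beta_j}\chi_{ij},
\qquad
Z_\alpha(x)=\sum_\beta K_{\alpha,\beta}D_\beta(x).
\end{equation*}

A Temperley--Lieb diagram $\tau$ is a noncrossing perfect matching of $N$ left points and
$N$ right points.
Its edges joining two left points form a link pattern, the \emph{left half} of $\tau$.
For $I,J\subset\{1,\ldots,N\}$, we say that $\tau$ \emph{fits} $(I,J)$ if three conditions
hold: an edge between left points joins $I$ to $I^c$, an edge between right points joins
$J$ to $J^c$, and any other edge joins $I$ to $J$ or $I^c$ to $J^c$.

\begin{theorem}[Rhoades and Skandera~\cite{RS}]
\label{thm-RS}
There are polynomials $\mathrm{Imm}_\tau$ in the entries of an $N\times N$ matrix, nonnegative
on totally nonnegative matrices, such that the minors satisfy
\begin{equation*}
\Delta_{I,J}\Delta_{I^c,J^c}=\sum_{\tau\text{ fits }(I,J)}\mathrm{Imm}_\tau
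\qquad(|I|=|J|).
\end{equation*}
\end{theorem}

The function $D_\beta$ is a product of two complementary Schur Pfaffians.
The next proposition is therefore a relative of the expansion of such products by Lam and
Pylyavskyy~\cite{LP}.

\begin{prop}
\label{prop-pos}
Let $x_1<\cdots<x_N$. Then $Z_\alpha\ge0$ for all $\alpha\in\mathcal{L}_N$, and
\begin{equation}
\label{sumrule}
D_\beta=\sum_{\alpha:\,\alpha\sim\beta}Z_\alpha
\qquad\text{for all }\beta\in\{+,-\}^N.
\end{equation}
\end{prop}
\begin{proof}
Let $\Sigma_k=\{0<t_1<\cdots<t_k<1\}$.
De Bruijn's integration formula~\cite{dB} and Schur's Pfaffian identity give, for $|I|=k$,
\begin{equation*}
\int_{\Sigma_k}\det\bigl(w_it_l^{w_i-1}\bigr)_{i\in I,\,1\le l\le k}\,dt
=\prod_{i<j,\ i,j\in I}\chi_{ij}.
\end{equation*}
Take $I=\{i:\beta_i=+\}$.
We multiply the formulas for $I$ and $I^c$, and arrange all integration variables in
increasing order.
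With $A(t)=(w_it_l^{w_i-1})_{1\le i,l\le N}$, we obtain
\begin{equation*}
D_\beta=\int_{\Sigma_N}\sum_{|J|=|I|}\Delta_{I,J}(A(t))\,\Delta_{I^c,J^c}(A(t))\,dt.
\end{equation*}
Let $\tau$ be a diagram whose left half $\alpha$ has $k$ arcs.
The number of sets $J$ such that $\tau$ fits $(I,J)$ is $2^k$ if $\alpha\sim\beta$, and
zero otherwise.
By Theorem~\ref{thm-RS} we have $D_\beta=\sum_{\alpha\sim\beta}z_\alpha$, where
\begin{equation*}
z_\alpha=2^k\int_{\Sigma_N}\ \sum_{\tau\text{ with left half }\alpha}\mathrm{Imm}_\tau(A(t))\,dt.
\end{equation*}
Up to positive row factors, $A(t)$ is a generalized Vandermonde matrix, so it is totally
positive. Hence $z_\alpha\ge0$.
Theorem~\ref{thm-inv} shows that $z_\alpha=Z_\alpha$.
\end{proof}

We call $(x,\epsilon)$ \emph{admissible} if $x_1\le\cdots\le x_N$, and
$\epsilon_j=\epsilon_{j+1}$ whenever $x_j=x_{j+1}$.

\begin{lemma}
\label{lemma-limit}
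Let $\alpha\sim\epsilon$.
\begin{enumerate}
\item
The function $Z_\alpha/D_\epsilon$ extends continuously to all $x$ such that $(x,\epsilon)$
is admissible.
\item
Let $\{j,j+1\}$ be an arc of $\alpha$.
Suppose that $x_j$ and $x_{j+1}$ tend to $y$, and that the remaining coordinates tend to a
tuple $\hat x$ of distinct points different from $y$.
Then $Z_\alpha/D_\epsilon\to Z_{\hat\alpha}(\hat x)/D_{\hat\epsilon}(\hat x)$, where the hats
indicate that the positions $j,j+1$ are deleted.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\epsilon_j=\epsilon_{j+1}$, so that $\{j,j+1\}$ is not an arc of $\alpha$.
The exchange of $w_j$ and $w_{j+1}$ negates $D_\beta$ if $\beta_j=\beta_{j+1}$.
It interchanges $D_\beta$ and $D_{\beta'}$ for the pairs $\beta,\beta'$ of
Lemma~\ref{lemma-rec}(1), and for these $K_{\alpha,\beta'}=-K_{\alpha,\beta}$.
Thus $Z_\alpha$ is antisymmetric in the variables of each run of equal signs in $\epsilon$.
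It is a rational function with denominator $\prod_{i<k}(w_i+w_k)$, so its numerator is
divisible by the Vandermonde product of each run.
This cancels every factor of $D_\epsilon$ which can vanish at an admissible point.

(2) If $\beta_j=\beta_{j+1}$, then $D_\beta\to0$.
Otherwise $D_\beta\to cD_{\hat\beta}(\hat x)$, where
$c=\prod_k|\tanh((\hat x_k-y)/4)|>0$.
Now apply Lemma~\ref{lemma-rec}(1).
\end{proof}

\section{The free field with a free arc}
\label{Sec:GFF}

\subsection{Level lines}
By conformal invariance it suffices to work in the strip $S=\{0<\Im z<\pi\}$.
We put
\begin{equation*}
f(z)=\log\tanh\frac z4,\qquad s(z)=\frac{1}{\sinh(z/2)}=2f'(z).
\end{equation*}
Let $\Gamma$ be the GFF in $S$ which is zero on $\mathbb{R}$ and free on $\mathbb{R}+i\pi$.
It is the centred Gaussian field with covariance
\begin{equation*}
G(z,z')=\Re f(z-\bar z')-\Re f(z-z').
\end{equation*}
In this normalization the height gap equals $\pi$.
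For admissible $(x,\epsilon)$, the \emph{field with data} $(x,\epsilon)$ is
\begin{equation*}
\Phi=\Gamma+u_{x,\epsilon},\qquad
u_{x,\epsilon}(z)=\sum_{j=1}^N\epsilon_j\bigl(\pi-\Im f(z-x_j)\bigr),
\end{equation*}
where $\Im f\in(0,\pi)$ on $S$.
The function $u_{x,\epsilon}$ is bounded and harmonic, equals $\pi h_\epsilon(j)$ on
$(x_j,x_{j+1})$, and has zero normal derivative on the upper side.
A jump of size $m\pi$ corresponds to $m$ coincident marked points.

We use the following facts about the Dirichlet field.

\begin{theorem}[\cite{MS,SS,WW}]
\label{thm-Dir}
Let $\Phi^0$ be a GFF in $S$ with Dirichlet data on the whole boundary.
Assume that the data are piecewise constant with finitely many jumps, all in $\pi\mathbb{Z}$,
and count a jump $\pm m\pi$ as $m$ marked points of sign $\pm$.
\begin{enumerate}
\item
From each marked point starts a level line, which is a simple curve determined by $\Phi^0$.
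It meets the boundary only at its ends.
It ends at a marked point of the opposite sign, whose level line is its reversal.
Apart from this, different level lines are disjoint in $S$.
\item
A level line run up to a stopping time, possibly its terminal time, is a local set.
Given this set, the field in the complement is a Dirichlet GFF whose values on the two sides
of the curve are the two levels of the corresponding unit jump.
Its level lines are the remaining parts of the original ones.
\end{enumerate}
\end{theorem}

Let $\eta$ be a simple curve in $S$ starting from $x_i$.
We parametrize it by an interval $[0,T)$ so that the conformal maps
$g_t:S\setminus\eta[0,t]\to S$ with $g_t(z)=z\pm t+o(1)$ at $\pm\infty$ satisfy the dipolar
Loewner equation
\begin{equation}
\label{Loewner}
\partial_tg_t(z)=\coth\frac{g_t(z)-W_t}{2}.
\end{equation}
We write $X_i(t)=W_t$, and $X_j(t)=g_t(x_j)$ for $j\ne i$.
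If $x_j=x_i$, we take the prime end on the left of $\eta$ for $j<i$ and on the right for
$j>i$.

Theorem~\ref{thm-Dir} passes to $\Phi$ by local absolute continuity (compare~\cite{IK,QW}).

\begin{prop}
\label{prop-lines}
The field $\Phi$ with data $(x,\epsilon)$ determines simple curves $\eta_1,\ldots,\eta_N$,
starting from $x_1,\ldots,x_N$, with the following properties.
\begin{enumerate}
\item
Either $\eta_i$ is the reversal of some $\eta_j$ with $\epsilon_j=-\epsilon_i$, or it is
contained in no compact subset of $S\cup\mathbb{R}$.
Apart from reversals, the curves are disjoint in $S$.
They meet $\mathbb{R}$ only at their ends.
\item
Let $\tau$ be a stopping time for $\eta_i$.
On $\{\tau<T\}$ and given $\eta_i[0,\tau]$, the field $\Phi\circ g_\tau^{-1}$ is the field
with data $(X(\tau),\epsilon)$.
Its curves are the images of the remaining parts of $\eta_1,\ldots,\eta_N$.
If the points are distinct and $\eta_i$ ends at $x_{i+1}$, the same holds at time $T$ in the
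unbounded component of $S\setminus\eta_i$, with the positions $i,i+1$ deleted.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Phi^0$ be the Dirichlet GFF with the same data on $\mathbb{R}$ and with value zero on
the upper side.
In law, $\Phi=\Phi^0+H$, where $H$ is an independent random harmonic function which vanishes
on $\mathbb{R}$.
Let $O_n=(-n,n)\times(0,\pi-1/n)$.
By reflection $H$ is smooth across $\mathbb{R}$, so on $O_n$ it agrees with a function of
finite Dirichlet energy which vanishes on $\partial S$.
By the Cameron--Martin theorem, the laws of $\Phi|_{O_n}$ and $\Phi^0|_{O_n}$ are equivalent.

A level line of $\Phi^0$ stopped on $S\cap\partial O_n$ is a local set determined by the
field. It is therefore a function of $\Phi^0|_{O_{n+1}}$.
We apply the same functions to $\Phi$, for all large $n$, and obtain $\eta_i$.
Property (1) and the statement on the remaining parts can be tested on curves stopped in
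the boxes $O_n$. So they follow from Theorem~\ref{thm-Dir}.

It remains to identify the conditional law.
By localization we may assume that $A=\eta_i[0,\tau]$ lies in the closure of $O_n$.
For an open set $O$, the event $\{A\subset O\}$, and the set $A$ on this event, are determined
by $\Phi|_O$.
Hence $A$ is a local set of $\Phi$ (the criterion in~\cite[Section 3]{SS} uses only the Markov
decomposition of the field).
That is, $\Phi=\Gamma_A+m$, where $m$ is harmonic off $A$ with zero normal derivative on the
upper side and bounded near $\pm\infty$.
Given $(A,m)$, the field $\Gamma_A$ is a GFF which is zero on $\mathbb{R}\cup A$ and free on
the upper side.
Now condition also on the trace of the field on $S\cap\partial O_{n+1}$.
Given this trace, $\Phi$ and $\Phi^0$ have the same law inside $O_{n+1}$, and the laws of
their traces are equivalent.
So $m$ has the boundary values on $\mathbb{R}\cup A$ stated in Theorem~\ref{thm-Dir}(2).
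These conditions give $m=u_{X(\tau),\epsilon}\circ g_\tau$, and (2) follows by conformal
invariance.
\end{proof}

\begin{defn}
We call $\eta_i$ a \emph{crossing line} if it does not end at a marked point.
The \emph{link pattern} $\mathcal{A}$ of $\Phi$ consists of the pairs $\{i,j\}$ such that
$\eta_j$ is the reversal of $\eta_i$.
\end{defn}
By Proposition~\ref{prop-lines}(1), we have $\mathcal{A}\in\mathcal{L}_N$ and
$\mathcal{A}\sim\epsilon$.
Lemma~\ref{lemma-cross} will show that a crossing line does approach the free side.

\subsection{Martingales}
In this subsection $x_1<\cdots<x_N$, and we grow the curve $\eta_i$.
We set
\begin{equation*}
s_j=s(X_j-W),\qquad A_\beta=\sum_{j\ne i}\beta_i\beta_js_j,\qquad
m_t(z)=u_{X(t),\epsilon}(g_t(z)).
\end{equation*}

\begin{lemma}
\label{lemma-SDE}
There is a Brownian motion $B$ such that, for $t<T$,
\begin{equation}
\label{SDE}
dW=2\,dB-A_\epsilon\,dt,\qquad dm_t(z)=\epsilon_i\Im s(g_t(z)-W_t)\,dB.
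\end{equation}
For every path $\beta$, the process $M=(D_\beta/D_\epsilon)(X(t))$ is a local martingale,
and
\begin{equation}
\label{dM}
dM=-\tfrac12(A_\beta-A_\epsilon)M\,dB.
\end{equation}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop-lines}(2), $m_t(z)$ is the conditional expectation of a circle average
of $\Phi$ around $z$, as long as the curve stays outside the circle.
So it is a continuous local martingale until the curve hits $z$.
Since $\Im s<0$ on $S$, we can solve locally for $W_t$ as a smooth function of $m_t(z)$,
$g_t(z)$ and the $X_j$, $j\ne i$.
Thus $W$ is a continuous semimartingale.
Put $\zeta=g_t(z)-W_t$.
It\^o's formula and Lemma~\ref{lemma-app1} give
\begin{equation*}
\epsilon_i\,dm_t(z)=\tfrac12\Im s(\zeta)\,(dW+A_\epsilon\,dt)
+\tfrac18\Im\bigl(s(\zeta)\coth(\zeta/2)\bigr)\,(d\langle W\rangle-4\,dt).
\end{equation*}
The two coefficients are linearly independent functions of $\zeta$.
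The part of finite variation vanishes for a countable dense set of points $z$.
Hence $\langle W\rangle_t=4t$, and $W+\int A_\epsilon\,dt$ is a local martingale.
This proves (\ref{SDE}).

For distinct $j,k\ne i$, Lemma~\ref{lemma-app1} now gives
\begin{equation}
\label{dchi}
d\log\chi_{ij}=-\tfrac12s_j\,dW,\qquad d\log\chi_{jk}=-\tfrac12s_js_k\,dt.
\end{equation}
We have $\log M=\frac12\sum_{j<k}(\beta_j\beta_k-\epsilon_j\epsilon_k)\log\chi_{jk}$, where the
sum is over all pairs. Therefore
\begin{align*}
d\log M&=-\tfrac14(A_\beta-A_\epsilon)\,dW-\tfrac18(A_\beta^2-A_\epsilon^2)\,dt\\
&=-\tfrac12(A_\beta-A_\epsilon)\,dB-\tfrac18(A_\beta-A_\epsilon)^2\,dt,
\end{align*}
which is (\ref{dM}).
\end{proof}

If $T<\infty$, then either $\eta_i$ ends at a marked point, whose image collides with $W$, or
$W$ is unbounded by Lemma~\ref{lemma-app2}(1).
So $T$ is the lifetime of the diffusion $X$ in the chamber $\{X_1<\cdots<X_N\}$.
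The coefficients of this diffusion are smooth in the chamber, and hence (\ref{Loewner}) and
(\ref{SDE}) determine its law.

\section{Connection probabilities}
\label{Sec:main}

\subsection{The law of the link pattern}

\begin{theorem}
\label{thm-main}
Let $(x,\epsilon)$ be admissible and let $\alpha\in\mathcal{L}_N$ satisfy
$\alpha\sim\epsilon$.
The link pattern of the field with data $(x,\epsilon)$ satisfies
\begin{equation}
\label{main}
\mathbb{P}(\mathcal{A}=\alpha)=\frac{Z_\alpha(x)}{D_\epsilon(x)}
=\frac{1}{D_\epsilon(x)}\sum_{\beta\ge\alpha}K_{\alpha,\beta}D_\beta(x).
\end{equation}
At coincident points, the right hand side is the continuous extension of
Lemma~\ref{lemma-limit}(1).
\end{theorem}

The proof needs one lemma on the behaviour of a crossing line.

\begin{lemma}
\label{lemma-cross}
Let $x_1<\cdots<x_N$.
Almost surely on the event that $\eta_i$ is a crossing line, we have
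$\sup\Im\eta_i=\pi$ and $T=\infty$, and the following hold for $j<k$ as $t\to\infty$.
\begin{enumerate}
\item If $j\le i\le k$, then $\chi_{jk}(X(t))\to1$.
\item Otherwise $\chi_{jk}(X(t))$ has a positive limit.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first two steps we assume that $\epsilon=\mathsf{a}$.

\smallskip\noindent\textbf{Step 1.}
The martingale $m_t(z)$ takes values in $[0,\pi]$.
So its expected quadratic variation is at most $m_0(z)(\pi-m_0(z))$.
For $z=R+iy$ with $|R|$ large, this is at most $Cye^{-|R|/2}$, where $C$ depends only on $x$.
By (\ref{SDE}) and Lemma~\ref{lemma-app2}(2), the quadratic variation is at least $\log2$ once
the curve comes within distance $(\sin y)/4$ of $z$.
This event therefore has probability at most $Cye^{-|R|/2}/\log2$.

Fix $y_0<\pi$.
Choose $\theta<1$ such that $(1-\theta)y\le(\sin y)/4$ for $0<y\le y_0$.
The above discs with $y=y_0\theta^l$, $l\ge0$, cover the segment $\{R+iy:0<y\le y_0\}$.
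Summing over $l$, we see that the probability that $\eta_i$ meets this segment tends to zero as
$|R|\to\infty$.
A crossing line with $\sup\Im\eta_i\le y_0$ is unbounded, so it meets all these segments for
large $R$ or for large $-R$.
Hence a crossing line satisfies $\sup\Im\eta_i=\pi$ almost surely.
Then $T=\infty$ by Lemma~\ref{lemma-app2}(1).

\smallskip\noindent\textbf{Step 2.}
Suppose that $i<N$, and let $Y=X_{i+1}-W>0$.
On each side of $i$, the terms of $A_{\mathsf{a}}$ alternate in sign and decrease in modulus.
The terms with $j>i$ have sum at least $-s(Y)$, and those with $j<i$ have a nonnegative sum.
Thus
\begin{equation*}
dY=b\,dt-2\,dB,\qquad
b=\coth(Y/2)+A_{\mathsf{a}}\ge\coth(Y/2)-s(Y)=\tanh(Y/4).
\end{equation*}
Let $E_n$ be the event that $-2(B_{n+1}-B_n)\ge10$ and
$-2(B_{n+1+t}-B_{n+1})\ge-1-t/4$ for all $t\ge0$.
These events have the same positive probability.
By Kolmogorov's zero-one law, almost surely some $E_n$ occurs.
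On $E_n\cap\{T=\infty\}$ we have $Y_{n+1}\ge10$.
Since $b\ge3/4$ as long as $Y\ge8$, it follows that $Y_{n+1+t}\ge9+t/2$ for all $t\ge0$.
By symmetry, $W-X_{i-1}$ also grows at least linearly if $i>1$.
This proves (1).
Moreover all $s_j$ decay exponentially, so (2) follows from (\ref{dchi}).

\smallskip\noindent\textbf{Step 3.}
Let $\epsilon$ be arbitrary.
By Proposition~\ref{prop-pos} we have $0<D_\epsilon\le D_{\mathsf{a}}$.
So, for the alternating data, $M=(D_\epsilon/D_{\mathsf{a}})(X(t))$ is a bounded martingale.
We weight the law of $W$ by $\lim_{t\uparrow T}M_t/M_0$.
By (\ref{dM}) and Girsanov's theorem, the drift $-A_{\mathsf{a}}$ changes to $-A_\epsilon$.
Thus the law of $W$ for $\epsilon$ is absolutely continuous with respect to its law for
$\mathsf{a}$.
The curve is determined by $W$, so the lemma holds for $\epsilon$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
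We first treat distinct points, by induction on $N$. The case $N=0$ is trivial.
Put $R_\alpha=Z_\alpha/D_\epsilon$.
By Proposition~\ref{prop-pos}, the functions $R_\alpha$ with $\alpha\sim\epsilon$ are
nonnegative and have sum one.
It is therefore enough to prove
\begin{equation}
\label{bound}
\mathbb{P}(\mathcal{A}=\alpha)\le R_\alpha(x)\qquad\text{for all }\alpha\sim\epsilon.
\end{equation}
By Lemma~\ref{lemma-SDE}, each $R_\alpha(X(t))$ is a bounded martingale, whichever curve we
grow.

\smallskip\noindent\textbf{Case 1:} $\alpha$ has an arc $\{i,i+1\}$.
We grow $\eta_i$. Let $E$ be the event that it ends at $x_{i+1}$.
On $E$, as $t\uparrow T$, the points $X_i$ and $X_{i+1}$ have a common limit, and the other
points have distinct limits different from it.
By Lemma~\ref{lemma-limit}(2), the induction hypothesis and Proposition~\ref{prop-lines}(2), we have
on $E$
\begin{equation*}
\lim_{t\uparrow T}R_\alpha(X(t))=\mathbb{P}(\mathcal{A}=\alpha\mid\eta_i).
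\end{equation*}
Outside $E$ the left hand side is nonnegative and the right hand side is zero.
Taking expectations, we obtain (\ref{bound}).

\smallskip\noindent\textbf{Case 2:} $\alpha=\emptyset$.
Let $\rho_k$ be the sum of $R_\sigma$ over the patterns $\sigma\sim\epsilon$ in which $k$
belongs to an arc.
Then $R_\emptyset\ge1-\sum_k\rho_k$.
Let $\mathsf{a}^k$ be the path $\mathsf{a}$ with its $k$-th sign reversed.
From (\ref{sumrule}), we have
\begin{equation*}
0\le\rho_k\le\frac{D_{\mathsf{a}}-D_{\mathsf{a}^k}}{D_\epsilon}.
\end{equation*}
The products $D_{\mathsf{a}}$ and $D_{\mathsf{a}^k}$ differ only in factors of the form $\chi_{jk}$.
By Lemma~\ref{lemma-cross}, if we grow $\eta_k$ and it is a crossing line, then
$\rho_k(X(t))\to0$ almost surely.

Fix $\delta>0$. We explore the field in $N$ stages.
At stage $k$, we grow $\eta_k$ in the current slit strip until $\rho_k\le\delta$, and we give
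up if this never happens.
Proposition~\ref{prop-lines}(2) allows us to start afresh after each stage.
Let $F_k$ be the event that the first $k$ stages succeed, and let $X^{(k)}$ be the
configuration after stage $k$.
By the previous paragraph, $\mathbb{P}(\mathcal{A}=\emptyset)\le\mathbb{P}(F_N)$.
By optional stopping, $\mathbb{E}[R_\sigma(X^{(k)});F_k]$ is nonincreasing in $k$ for every
$\sigma\sim\epsilon$.
In particular $\mathbb{E}[\rho_k(X^{(N)});F_N]\le\delta$ for all $k$, and
\begin{equation*}
R_\emptyset(x)\ge\mathbb{E}[R_\emptyset(X^{(N)});F_N]
\ge\mathbb{P}(F_N)-N\delta\ge\mathbb{P}(\mathcal{A}=\emptyset)-N\delta.
\end{equation*}
Letting $\delta\to0$ gives (\ref{bound}). This proves (\ref{main}) for distinct points.

\smallskip
Now let $(x,\epsilon)$ be any admissible data.
For small $r>0$, we grow the $N$ curves one after another, each until it reaches distance $r$
from its starting point.
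The resulting configuration $X^{[r]}$ consists of distinct points, and $X^{[r]}\to x$ as
$r\to0$.
Thus $\mathbb{P}(\mathcal{A}=\alpha)=\mathbb{E}[R_\alpha(X^{[r]})]$.
This tends to $R_\alpha(x)$ by Lemma~\ref{lemma-limit}(1) and bounded convergence.
\end{proof}

\subsection{Crossing formulas}
The only path $\beta\ge\emptyset$ is $(+,\ldots,+)$. So we have

\begin{cor}
\label{cor-all}
For any admissible data, the probability that all $N$ level lines cross to the free side is
\begin{equation*}
\prod_{i<j,\ \epsilon_i\ne\epsilon_j}\tanh\frac{x_j-x_i}{4}.
\end{equation*}
\end{cor}

\begin{cor}
\label{cor-alt}
Let $\epsilon=\mathsf{a}$, and let $d$ be the number of crossing lines.
\begin{enumerate}
\item
For $I\subset\{1,\ldots,N\}$, the probability that no level line joins $I$ to $I^c$ is
\begin{equation*}
\prod_{i\in I,\ j\notin I}\chi_{ij}^{(-1)^{i+j+1}}.
\end{equation*}
For $I=\{k\}$, this is the probability that $\eta_k$ is a crossing line.
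\item
For every $\theta\in\mathbb{C}$, we have
\begin{equation*}
\mathbb{E}\bigl[(\sqrt2\cosh\theta)^d\bigr]
=\frac{2^{-N/2}}{D_{\mathsf{a}}}\sum_\beta e^{\theta h_\beta(N)}D_\beta.
\end{equation*}
At $\theta=i\pi/2$, this is the probability that no level line reaches the free side.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm-main} and (\ref{sumrule}), we have
$\mathbb{P}(\mathcal{A}\sim\beta)=D_\beta/D_{\mathsf{a}}$.
For (1), let $\beta$ be $\mathsf{a}$ with the signs in $I$ reversed.
For (2), note that a pattern $\alpha$ with $k$ arcs satisfies
$\sum_{\beta:\,\alpha\sim\beta}e^{\theta h_\beta(N)}=2^k(2\cosh\theta)^{N-2k}$.
\end{proof}

\begin{example}
Let $N=3$ and $\epsilon=(+,-,+)$.
The patterns with no arc, with the arc $\{1,2\}$ and with the arc $\{2,3\}$ have the probabilities
\begin{equation*}
\chi_{12}\chi_{23},\qquad 1-\frac{\chi_{12}}{\chi_{13}},\qquad 1-\frac{\chi_{23}}{\chi_{13}}.
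\end{equation*}
Their sum is one by the addition formula for $\tanh$.
\end{example}

\section{Double dimers with a free boundary}
\label{Sec:dimer}

Consider a finite bipartite graph embedded in a closed disc, with positive edge weights.
Along the boundary circle lie first the \emph{nodes} $v_1,\ldots,v_N$, in this order, and then
a set of \emph{free vertices}. Each free vertex carries a positive monomer weight.
A matching is of \emph{type} $\beta$ if
\begin{enumerate}
\item it covers every vertex which is neither a node nor free, and
\item it covers $v_j$ exactly when $v_j$ is black and $\beta_j=+$, or $v_j$ is white and
$\beta_j=-$.
\end{enumerate}
Its weight is the product of the weights of its edges and of the uncovered free vertices.
Let $P_\beta$ be the total weight of the matchings of type $\beta$.
Such boundary monomer partition functions can be computed by Pfaffians~\cite{GJL}.

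Assume that $P_\epsilon P_{-\epsilon}>0$, and superpose two independent random matchings of the
types $\epsilon$ and $-\epsilon$.
From each node starts a path, which ends at another node or at a free vertex.
By planarity, the pairs of connected nodes form a link pattern.

\begin{theorem}
This link pattern equals a given $\alpha\sim\epsilon$ with probability
\begin{equation*}
\frac{1}{P_\epsilon P_{-\epsilon}}\sum_{\beta\ge\alpha}K_{\alpha,\beta}P_\beta P_{-\beta}.
\end{equation*}
\end{theorem}
\begin{proof}
We orient the edges of the first matching from black to white, and those of the second from
white to black.
The ways of splitting a superposition $\omega$ into two matchings correspond to the
orientations of its paths and of its cycles of length at least four.
All these splittings have the same weight $\mathrm{wt}(\omega)$.
The first matching is of type $\beta$ exactly when the nodes with an outgoing edge are the $v_j$
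with $\beta_j=+$.
Let $k(\omega)$ count those cycles together with the paths joining two free vertices.
Let $z_\alpha$ be the sum of $2^{k(\omega)}\mathrm{wt}(\omega)$ over the superpositions with the
link pattern $\alpha$.
Then $P_\beta P_{-\beta}=\sum_{\alpha\sim\beta}z_\alpha$ for all $\beta$, and the required
probability is $z_\alpha/(P_\epsilon P_{-\epsilon})$.
The claim follows from Theorem~\ref{thm-inv}.
\end{proof}

This extends the formula of~\cite{KW1,KW2} to graphs with a free boundary.
It has the same form as (\ref{main}), but we make no assertion here about scaling limits.

\appendix
\section{}
\label{Sec:app}

\begin{lemma}
\label{lemma-app1}
We have
\begin{gather*}
f'(a-b)\bigl(\coth(a/2)-\coth(b/2)\bigr)=-\tfrac12s(a)s(b),\\
2f''(a)=-f'(a)\coth(a/2).
\end{gather*}
\end{lemma}
\begin{proof}
The first identity follows from $\coth a-\coth b=\sinh(b-a)/(\sinh a\sinh b)$.
The second is obtained by differentiating $f'=s/2$.
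\end{proof}

\begin{lemma}
\label{lemma-app2}
Let $\eta$ be a simple curve satisfying (\ref{Loewner}), and let $z\in S$ and $y=\Im z$.
\begin{enumerate}
\item
If $z\in\eta[0,t]$, then $\cos(y/2)\ge e^{-t/2}$ and
$\min_{[0,t]}W\le\Re z\le\max_{[0,t]}W$.
\item
If $0<\mathrm{dist}(z,\eta[0,t])\le(\sin y)/4$, then
\begin{equation*}
\int_0^t\bigl(\Im s(g_r(z)-W_r)\bigr)^2\,dr\ge\log2.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
For real $a$ and $b$ we have
\begin{equation*}
\coth\frac{a+ib}{2}=\frac{\sinh a-i\sin b}{\cosh a-\cos b}.
\end{equation*}
Thus $y_r=\Im g_r(z)$ is decreasing, and $\partial_ry_r\ge-\cot(y_r/2)$.
The latter gives $\cos(y_r/2)\le e^{r/2}\cos(y/2)$.
Also, $\partial_r\Re g_r(z)$ has the sign of $\Re g_r(z)-W_r$.
This proves (1).

By Lemma~\ref{lemma-app1}, we have
\begin{equation*}
\partial_rG(g_r(z),g_r(z'))=-\Im s(g_r(z)-W_r)\,\Im s(g_r(z')-W_r).
\end{equation*}
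Letting $z'\to z$, we find that the integral in (2) equals $\log(c_0/c_t)$, where
\begin{equation*}
c_r=\frac{4\tan(y_r/2)}{|g_r'(z)|}=\frac{\kappa_r}{\cos^2(y_r/2)},
\qquad \kappa_r=\frac{2\sin y_r}{|g_r'(z)|}.
\end{equation*}
Here $\kappa_r$ is the conformal radius of $S\setminus\eta[0,r]$ at $z$.
Since $y_t\le y$, we have $c_0/c_t\ge\kappa_0/\kappa_t$.
By Koebe's theorem, $\kappa_t\le4\,\mathrm{dist}(z,\eta[0,t])\le\sin y=\kappa_0/2$.
\end{proof}

\end{document}
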